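\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\Neu}{\mathrm{Neu}}

\title{\bf Bloch waves in high contrast crystals: series that converge on the whole Brillouin zone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lipton and Viator expanded the Bloch eigenvalues of a high contrast crystal in powers of the inverse contrast. Their lower bound on the radius of convergence vanishes quadratically with the quasi-momentum. We construct an expansion whose radius of convergence and error bounds are explicit and independent of the quasi-momentum. For the ordinary Taylor series we prove that the quadratic collapse of the radius really occurs, and we identify the exact constant under a condition on the neighboring Dirichlet eigenvalues. We also improve the dependence of the radius on frequency to an order that is attained by cubic inclusions. Finally, every band edge is shown to be a convergent Puiseux series in the inverse contrast. The results hold for Lipschitz inclusions in all dimensions $d\geq2$.
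\end{abstract}

\section{Introduction}

The band structure of a two phase crystal simplifies when one phase is much stiffer than the other, and it is natural to compute it by expanding in the inverse contrast. Band gaps are decided by all quasi-momenta at once. One therefore wants a single finite contrast beyond which the expansion converges throughout the Brillouin zone. This paper supplies such an expansion and shows that the ordinary Taylor series does not.

Let $Y=(0,1)^d$, $d\geq2$, be the period cell. The inclusions form a nonempty open set $D$ with Lipschitz boundary and $\overline D\subset Y$. The host $\Omega=Y\setminus\overline D$ is assumed connected. For contrast $k>0$ and quasi-momentum $\alpha\in Y^\star=(-\pi,\pi]^d$, Bloch waves solve
\begin{equation}\label{bloch}
-\nabla\cdot(k\chi_\Omega+\chi_D)\nabla u=\lambda u,\qquad u(x+n)=e^{i\alpha\cdot n}u(x),\quad n\in\mathbb Z^d,
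\end{equation}
with the coefficient extended periodically. We write $L(k,\alpha)$ for this operator in $L^2(Y)$, and $\lambda_1(k,\alpha)\leq\lambda_2(k,\alpha)\leq\cdots$ for its eigenvalues.

For fixed $\alpha\neq0$ the eigenvalues tend to the Dirichlet eigenvalues of $D$ as $z=1/k\to0$. Let $\delta$ be a Dirichlet eigenvalue, let $\delta'$ be the nearest different one, and put $\gamma_\delta=|\delta-\delta'|$. Let $\hat\beta^\alpha(z)$ be the mean of the reciprocals of the Bloch eigenvalues that tend to $\delta$, and let $\mathcal R_\delta(\alpha)$ be the radius of convergence of its Taylor series. The main theorem of Lipton and Viator \cite[Theorems 7.1 and 7.5]{LV} states, for $C^1$ inclusions with H\"older normal and $d=2,3$, that this eigenvalue group stays separated from the rest of the spectrum for $|z|<r^*$, and that
\begin{equation}\label{old}
\mathcal R_\delta(\alpha)\geq r^*=\frac{|\alpha|^2d_*|z^*|}{(1/2-\mu^-)^{-1}+|\alpha|^2d_*}.
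\end{equation}
Here $\mu^-\in(-1/2,0)$ and $z^*\in(-1,0)$ come from the Neumann--Poincar\'e spectrum, and $d_*\leq\frac12|1/\delta-1/\delta'|$. In particular $r^*\leq|\alpha|^2\gamma_\delta/(2\delta\delta')$. The point $\alpha=0$ is treated separately there. At any finite contrast a punctured neighborhood of $\alpha=0$ is left uncovered.

The degeneration is caused by a single mode, the lowest Bloch mode of the perforated host. Its eigenvalue $q(\alpha)$ is comparable to $|\alpha|^2$. We keep the energy $\kappa=kq(\alpha)$ of this mode in the unperturbed problem and expand only in the remaining stiffness. The bands split into finite groups, and the mean of each group is a series
\[
\sum_{n\geq0}k^{-n}\,\hat\Lambda_n\bigl(kq(\alpha),\alpha\bigr),\qquad|\hat\Lambda_n|\leq\varrho k_0^n\quad(n\geq1).
\]
It converges for all $k>k_0$ and all $\alpha\in Y^\star$, with $k_0$ and $\varrho$ explicit and independent of $\alpha$ (Theorem \ref{uniform}). Individual eigenvalues are approximated to every order without any separation hypothesis (Theorem \ref{individual}).

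For the Taylor series itself we prove
\[
\mathcal R_\delta(\alpha)\geq c_D\,|\alpha|^2\,\frac{\min(1,\gamma_\delta)}{\delta}
\]
(Theorem \ref{taylor}). This exceeds \eqref{old} by a factor of order at least $\delta'/\max(1,\gamma_\delta)$, which tends to infinity with $\delta$ by Weyl's law. If $\delta$ has an eigenfunction with nonzero mean, the true radius is of exact order $|\alpha|^2$. If the adjacent eigenvalues also have this property, we find the limit of $\mathcal R_\delta(\alpha)/q(\alpha)$ (Theorem \ref{exact}). Cubes show that the factor $1/\delta$ cannot be improved (Corollary \ref{cube}). As an application of the uniform expansion, all band edges are convergent Puiseux series in $1/k$ (Theorem \ref{edges}).

The limiting band structure is due to Hempel and Lienau \cite{HL}, Friedlander \cite{Fr} and Zhikov \cite{Zh}. Corrections at fixed quasi-momentum appear in \cite{AKSZ,CW}. The method of \cite{LV} was used to open gaps in \cite{LV2} and was carried over to the Maxwell and elasticity systems in \cite{LVJA,LP}. The recent paper \cite{JLV} still works with a radius of the form \eqref{old}. Fortes, Lipton and Shipman \cite{FLS} obtained convergent series in the subwavelength scaling, in which $\alpha$ is small and $k|\alpha|^2$ is held fixed. For the complementary geometry of stiff inclusions, Godin, Koralov and Vainberg \cite{GKV} proved analyticity in the inverse contrast on compact sets of nonzero quasi-momenta.

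Leading order resolvent approximations that are uniform in $\alpha$ were found by Cherednichenko and Cooper \cite{CC}, by Cherednichenko, Ershova and Kiselev \cite{CEK}, and by Cooper, Kamotski and Smyshlyaev \cite{CKS}. The closest to our construction is \cite{CEK}. There the lowest Steklov mode of the host is split off in a Kre\u{\i}n formula, which gives an error $O(1/k)$ for smooth inclusions. We borrow the idea of splitting off one host mode. We use the Neumann mode instead, because its orthogonality in $L^2(\Omega)$ permits the high frequency estimate. That estimate adapts the spectral window bounds of Barnett and Hassell \cite{BH} and Xu \cite{Xu}. The comparison with the Neumann cell problem follows \cite{HL,LV2}.

Section \ref{setting} gives the resolvent formula, section \ref{series} the resulting series, and section \ref{leading} the leading order spectrum. The main theorems are stated in section \ref{main} and specialized to disks and cubes in section \ref{examples}. Their proofs occupy sections \ref{lower}--\ref{edgeproof}.

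\section{Hilbert space setting, the lowest host mode and a resolvent formula}\label{setting}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(Y)$. A subscript indicates integration over a subset. The letters $C,c,C_D,c_D$ denote positive constants depending only on $d$ and $D$. Set
\[
b(u,u')=\int_D\nabla u\cdot\nabla\overline{u'},\qquad e(u,u')=\int_\Omega\nabla u\cdot\nabla\overline{u'},
\]
and abbreviate $b(u,u)$ to $b(u)$, and likewise for other forms. The operator $L(k,\alpha)$ is defined by $b+ke$ on the space $X\subset H^1(Y)$ of $\alpha$-quasi-periodic functions. We also allow $X=H^1(Y)$ and label this Neumann problem by $\alpha=\Neu$.

Let $V=H^1_0(D)$, extended by zero, and let $W$ consist of the elements of $X$ that are harmonic in $D$. Then $X=V\oplus W$, and the summands are orthogonal for both $b$ and $e$. Fix $\theta>0$ such that
\begin{equation}\label{theta}
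\theta\,b(w)\leq e(w)\qquad\text{for all $w\in H^1(Y)$ harmonic in $D$.}
\end{equation}
To see that $\theta$ exists, subtract from $w$ its mean over $\Omega$. Then apply Poincar\'e's inequality in $\Omega$, a bounded extension from $H^1(\Omega)$ to $H^1(Y)$, and Dirichlet's principle.

Restriction to $\Omega$ identifies $W$ with a closed subspace of $H^1(\Omega)$. The form $e$ on this space defines the \emph{host operator} in $L^2(\Omega)$. Let $q=q(\alpha)$ be its lowest eigenvalue, and let $g\in W$ be any corresponding eigenfunction with $\|g\|_\Omega=1$. For $\alpha=0$ and $\alpha=\Neu$ we have $q=0$, and $g$ is constant.

We use two splittings $X=X_0\oplus X_1$, each with a form $h$ on $X$.
\begin{itemize}
\item[(T)] The \emph{Taylor splitting}, for $\alpha\in Y^\star\setminus\{0\}$:
\[
X_0=V,\qquad X_1=W,\qquad h=b.
\]
\item[(U)] The \emph{uniform splitting}, for $\alpha\in Y^\star\cup\{\Neu\}$ and a parameter $\kappa\geq0$:
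\[
X_0=V\oplus\mathbb Cg,\qquad X_1=\{w\in W:(w,g)_\Omega=0\},\qquad h(u)=b(u)+\kappa|(u,g)_\Omega|^2.
\]
\end{itemize}
Write $u=p+w$ and $u'=p'+w'$ with $p,p'\in X_0$ and $w,w'\in X_1$. For complex $z\neq0$ put
\[
h_z(u,u')=h(u,u')+z^{-1}e(w,w'),
\]
and let $L_z$ be the operator in $L^2(Y)$ associated with $h_z$. In case (T) we have $e(u)=e(w)$. In case (U) we have $e(u)=q|(u,g)_\Omega|^2+e(w)$. Hence
\begin{equation}\label{physical}
L_{1/k}=L(k,\alpha)\qquad\text{in case (T), and in case (U) with $\kappa=kq(\alpha)$.}
\end{equation}

\begin{lemma}\label{poincare}
Put $\sigma=\pi^{-2}(1+\theta^{-1})$ and $C_0=\sigma(1+4/|\Omega|)$.
\begin{enumerate}
\item For $\alpha\in Y^\star$ we have $(1+\theta^{-1})^{-1}|\alpha|^2\leq q(\alpha)\leq|\alpha|^2$.
\item We have $\|g-\int_Yg\|^2\leq\sigma q$ and $\|g\|_{H^1(Y)}\leq C$.
\item On $X_1$ we have $\|w\|^2\leq C_Pe(w)$, where $C_P=(1+\theta^{-1})|\alpha|^{-2}$ in case {\rm(T)} and $C_P=C_0$ in case {\rm(U)}.
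\end{enumerate}
\end{lemma}

\begin{proof}
Fourier series give $|\alpha|\|u\|\leq\|\nabla u\|$ for quasi-periodic $u$. With \eqref{theta} this proves the lower bound on $q$ and case (T) of part 3. The trial function $e^{i\alpha\cdot x}$ on $\Omega$ gives the upper bound on $q$.

For $w\in W$ let $\langle w\rangle=\int_Yw$. Poincar\'e's inequality on the cube and \eqref{theta} give
\begin{equation}\label{mean}
\|w-\langle w\rangle\|^2\leq\sigma e(w),\qquad|\Omega|^{1/2}|\langle w\rangle|\leq\|w\|_\Omega+(\sigma e(w))^{1/2}.
\end{equation}
Part 2 follows. The first inequality, applied where $\langle w\rangle=0$, shows by min--max that the second host eigenvalue is at least $1/\sigma$. In case (U) we therefore have $\|w\|_\Omega^2\leq\sigma e(w)$ on $X_1$. Now use \eqref{mean} in $\|w\|^2=|\langle w\rangle|^2+\|w-\langle w\rangle\|^2$.
\end{proof}

From now on $X_1$ carries the inner product $e$. It is a Hilbert space, since
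\begin{equation}\label{H1}
\|w\|_{H^1(Y)}^2\leq(1+\theta^{-1}+C_P)\,e(w),\qquad w\in X_1.
\end{equation}
On $X_0$ the form $h+\|\cdot\|^2$ is equivalent to the squared $H^1$ norm. So $h|_{X_0}$ defines a nonnegative self-adjoint operator $L_0$, with compact resolvent, in the $L^2$ closure $\mathcal H_0$ of $X_0$. Its eigenvalues are $\Lambda_1\leq\Lambda_2\leq\cdots$, with orthonormal eigenfunctions $\phi_l$. Let $R_0(\lambda)$ be its resolvent, extended by zero on $\mathcal H_0^\perp$.

Put $a_\lambda=h-\lambda(\cdot,\cdot)$. For $\lambda\notin\spec L_0$ and $w\in X_1$, let $\Phi(\lambda)w$ be the unique element of $w+X_0$ such that $a_\lambda(\Phi(\lambda)w,p')=0$ for all $p'\in X_0$. For $\lambda=-s<0$ it is obtained by orthogonal projection in the inner product $a_{-s}$, and in general
\begin{equation}\label{Phi}
\Phi(\lambda)=\bigl(I+(\lambda+s)R_0(\lambda)\bigr)\Phi(-s).
\end{equation}
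We regard $\Phi(\lambda)$ as an operator from $X_1$ to $L^2(Y)$. Define the bounded operator $M(\lambda)$ on $X_1$ by
\[
e(M(\lambda)w,w')=a_\lambda(\Phi(\lambda)w,w').
\]
The next statement is a Schur complement formula of Kre\u{\i}n type.

\begin{lemma}\label{krein}
Suppose that $\lambda\notin\spec L_0$, $z\neq0$, and $I+zM(\lambda)$ is invertible. Then $L_z-\lambda$ has the compact inverse
\begin{equation}\label{res}
R(\lambda,z)=R_0(\lambda)+z\,\Phi(\lambda)\bigl(I+zM(\lambda)\bigr)^{-1}\Phi(\bar\lambda)^*.
\end{equation}
\end{lemma}

\begin{proof}
Write the unknown in $(L_z-\lambda)u=f$ as $u=p+\Phi(\lambda)w$, and the test function as $p'+\Phi(\bar\lambda)w'$. Both representations are unique. The cross terms vanish by the definition of $\Phi$, and the weak equation becomes
\[
a_\lambda(p,p')+e\bigl((M(\lambda)+z^{-1})w,w'\bigr)=(f,p')+(f,\Phi(\bar\lambda)w').
\]
Its unique solution is $p=R_0(\lambda)f$ and $w=z(I+zM(\lambda))^{-1}\Phi(\bar\lambda)^*f$. The solution operator is bounded into $H^1(Y)$, so it is compact in $L^2(Y)$.
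\end{proof}

\section{Power Series for Eigenvalue Groups at Complex Contrast}\label{series}

We set $R(\lambda,0)=R_0(\lambda)$. In case (U) the parameter $\kappa$ is held fixed while $z$ varies. The contour integral method \cite{Kato} reduces convergence to a bound on $M$.

\begin{lemma}\label{contour}
Let $\Gamma$ be a circle of radius $\varrho$ that avoids $\spec L_0$ and encloses $m\geq1$ eigenvalues of $L_0$, counted with multiplicity. Suppose $\|M(\lambda)\|\leq k_0$ on $\Gamma$. Then for $|z|<1/k_0$ the circle avoids $\spec L_z$, and
\[
P(z)=-\frac1{2\pi i}\oint_\Gamma R(\lambda,z)\,d\lambda
\]
is a holomorphic family of projections of rank $m$. The mean of the enclosed eigenvalues is $\sum_{n\geq0}\hat\Lambda_nz^n$, where for $n\geq1$
\begin{equation}\label{coeff}
\hat\Lambda_n=\frac{(-1)^n}{2\pi im}\tr\oint_\Gamma\lambda\,\Phi(\lambda)M(\lambda)^{n-1}\Phi(\bar\lambda)^*\,d\lambda,\qquad|\hat\Lambda_n|\leq\varrho k_0^n.
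\end{equation}
If $0$ lies outside $\Gamma$, the mean of their reciprocals is also holomorphic for $|z|<1/k_0$.
\end{lemma}

\begin{proof}
The Neumann series in \eqref{res} converges uniformly on $\Gamma$. Thus $P(z)$ is a holomorphic family of projections, and its rank is constant. Let $f$ be holomorphic on the closed disk bounded by $\Gamma$. The operator $-(2\pi i)^{-1}\oint_\Gamma f(\lambda)R(\lambda,z)\,d\lambda$ is holomorphic in $z$ and has rank at most $m$. Its trace is therefore holomorphic, and equals the sum of $f$ over the enclosed eigenvalues. Take $f(\lambda)=\lambda$ and $f(\lambda)=1/\lambda$. The mean of the eigenvalues stays within $\varrho$ of the center of $\Gamma$, so Cauchy's inequalities give the bound in \eqref{coeff}.
\end{proof}

\section{Leading Order Spectrum and Band Groups}\label{leading}

Let $\delta_1\leq\delta_2\leq\cdots$ be the eigenvalues of the Dirichlet Laplacian $-\Delta_D$. Note that $\delta_1\geq d\pi^2$. In case (T) we have $L_0=-\Delta_D$.

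In case (U), an eigenfunction of $L_0$ with eigenvalue $\lambda\notin\spec(-\Delta_D)$ is a multiple of $g+\lambda(-\Delta_D-\lambda)^{-1}g$, as one sees by testing with $V$. Testing with $g$ then gives the scalar equation
\begin{equation}\label{secular}
\kappa+b(g)=\lambda\|g\|^2+\lambda^2\bigl((-\Delta_D-\lambda)^{-1}g,g\bigr)_D.
\end{equation}
For $\alpha\in\{0,\Neu\}$ and $\kappa=0$, the operator $L_0$ is given by $b$ on $V\oplus\mathbb C1$. We denote its eigenvalues by $0=\nu_1\leq\nu_2\leq\cdots$. By min--max, $\nu_l\leq\delta_l\leq\nu_{l+1}$. For $\alpha\in Y^\star$, the inclusions $V\subset X_0\subset X\subset H^1(Y)$ give
\begin{equation}\label{bracket}
\lambda_l(k,\Neu)\leq\lambda_l(k,\alpha)\leq\Lambda_l\leq\delta_l\qquad\text{in case (U) with $\kappa=kq(\alpha)$.}
\end{equation}

For each distinct Dirichlet eigenvalue $\delta$, let $a_\delta$ be the norm of the projection of $\chi_D$ onto its eigenspace. We call $\delta$ \emph{visible} if $a_\delta>0$, that is, if some eigenfunction has nonzero mean. The lowest eigenvalue is visible. So are infinitely many others, because $\chi_D\notin H^1_0(D)$. The visible eigenvalues are the poles of Zhikov's function \cite{Zh},
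\[
\mathcal B(\lambda)=\lambda+\lambda^2\sum_\delta\frac{a_\delta^2}{\delta-\lambda}.
\]
A set of indices $\{i,\dots,j\}$ is a \emph{band group} with \emph{gap} $\gamma>0$ if
\[
\nu_{j+1}-\delta_j\geq\gamma\qquad\text{and, when $i>1$,}\qquad\nu_i-\delta_{i-1}\geq\gamma.
\]
The following is the gap criterion of \cite{HL,Zh}.

\begin{lemma}
If $\delta_j$ is visible and $\delta_j<\delta_{j+1}$, then $\delta_j<\nu_{j+1}$. Consequently $\mathbb N$ is partitioned into finite band groups. If $\delta_j$ is simple and visible, and either $j=1$ or $\delta_{j-1}$ is visible, then $\{j\}$ is a band group.
\end{lemma}

\begin{proof}
Take $\lambda$ slightly above $\delta_j$, so that $\mathcal B(\lambda)<0$. The form $b-\lambda\|\cdot\|^2$ is nondegenerate on $V$ and has $j$ negative directions there. The complement of $V$ in $V\oplus\mathbb C1$ orthogonal for this form is spanned by $1+\lambda(-\Delta_D-\lambda)^{-1}1$. On this function the form equals $-\mathcal B(\lambda)>0$. Hence $\nu_{j+1}>\lambda$. The other assertions follow.
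\end{proof}

\section{Radius of Convergence and Separation of Spectra on the Whole Brillouin Zone}\label{main}

Fix a band group $\{i,\dots,j\}$ with gap $\gamma$, and put $m=j-i+1$ and $s=\delta_j+\gamma$. Let $\Gamma$ be the circle with diameter $[\nu_i-2\gamma/3,\,\delta_j+\gamma/3]$. Its radius is $\varrho=(\delta_j-\nu_i+\gamma)/2$. Set
\begin{equation}\label{k0}
k_0=\min\left\{(\theta^{-1}+C_0s)\Bigl(1+\frac{12s}\gamma\Bigr),\ \frac{C_D\,s}{\min(1,\gamma)}\right\},
\end{equation}
with $C_0$ from Lemma \ref{poincare} and $C_D$ fixed in section \ref{lower}. None of these quantities depends on $\alpha$.

\begin{theorem}[Separation and convergence uniformly in $\alpha$]\label{uniform}
Let $k>k_0$ and $\alpha\in Y^\star$ be arbitrary. Use the splitting {\rm(U)} with $\kappa=kq(\alpha)$.
\begin{enumerate}
\item The circle $\Gamma$ is at distance at least $\gamma/3$ from the spectra of $L(k,\alpha)$ and $L_0$. For each operator it encloses exactly the eigenvalues with indices $i,\dots,j$.
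\item The projection $P(z)$ is holomorphic and has rank $m$ for $|z|<1/k_0$. Its value $P(1/k)$ is the orthogonal projection onto the Bloch waves of the group.
\item With the coefficients \eqref{coeff} and $\hat\Lambda_0=\frac1m\sum_{l=i}^j\Lambda_l$,
\begin{equation}\label{mainseries}
\frac1m\sum_{l=i}^j\lambda_l(k,\alpha)=\sum_{n=0}^\infty k^{-n}\hat\Lambda_n\bigl(kq(\alpha),\alpha\bigr),\qquad|\hat\Lambda_n|\leq\varrho k_0^n\quad(n\geq1).
\end{equation}
\item The error made by stopping at $n=N$ is at most $\varrho\,(k_0/k)^{N+1}/(1-k_0/k)$.
\end{enumerate}
\end{theorem}

Eigenvalues may cross within a group. They can still be approximated one by one.

\begin{theorem}[Error estimates without separation]\label{individual}
Let $K=\theta^{-1}+C_0$, and use {\rm(U)} with $\kappa=kq(\alpha)$. For all $k>0$, $\alpha\in Y^\star$ and $N\geq0$, the compact self-adjoint operator
\[
S_N=R_0(-1)+\sum_{n=1}^N(-1)^{n-1}k^{-n}\,\Phi(-1)M(-1)^{n-1}\Phi(-1)^*
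\]
satisfies
\[
\|(L(k,\alpha)+1)^{-1}-S_N\|\leq(K/k)^{N+1}.
\]
For every $l$, the $l$th max--min eigenvalue of $S_N$ differs from $(1+\lambda_l(k,\alpha))^{-1}$ by at most $(K/k)^{N+1}$.
\end{theorem}

We turn to the Taylor series studied in \cite{LV}.

\begin{theorem}[Lower bound for the Taylor radius]\label{taylor}
Let $\delta$ be a Dirichlet eigenvalue and $\alpha\in Y^\star\setminus\{0\}$. For complex $z=1/k$ with
\[
|z|<c_D\,|\alpha|^2\min(1,\gamma_\delta)/\delta,
\]
the circle $|\lambda-\delta|=\frac12\min(1,\gamma_\delta)$ separates the eigenvalue group of $\delta$ from the rest of the spectrum. The spectral projection and $\hat\beta^\alpha(z)$ are holomorphic in this disk.

For $\alpha=0$ the same holds for the group of a limit eigenvalue $\nu>0$ in the disk $|z|<c_D\min(1,\gamma_\nu)/\nu$. Here $\gamma_\nu$ is the distance from $\nu$ to the nearest different $\nu_l$.
\end{theorem}

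Now let $\delta$ be visible. The function $\beta\mapsto1/\mathcal B(1/\beta)$ has a simple zero at $1/\delta$. Let $\beta_*(\tau)$ be its local inverse, with $\beta_*(0)=1/\delta$, and let $\rho_\delta$ be the radius of convergence of $\beta_*$ at $0$. Let $\delta_-<\delta<\delta_+$ be the nearest visible eigenvalues, with $\delta_-=0$ if $\delta=\delta_1$. Put
\[
\rho'_\delta=\min\bigl\{|\mathcal B(\delta')|^{-1}:\ \delta'\in\spec(-\Delta_D)\cap(\delta_-,\delta_+),\ \delta'\neq\delta\bigr\},
\]
with $1/0=\min\emptyset=\infty$.

\begin{theorem}[The true Taylor radius near $\alpha=0$]\label{exact}
For every visible $\delta$, of any multiplicity,
\begin{equation}\label{twosided}
0<\min(\rho_\delta,\rho_\delta')\leq\liminf_{\alpha\to0}\frac{\mathcal R_\delta(\alpha)}{|\Omega|q(\alpha)}\leq\limsup_{\alpha\to0}\frac{\mathcal R_\delta(\alpha)}{|\Omega|q(\alpha)}\leq\rho_\delta,
\end{equation}
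and
\begin{equation}\label{rhobound}
\rho_\delta\leq\frac1{a_\delta\,\delta}\Bigl(|\Omega|+\sum_{\delta'\neq\delta}\frac{a_{\delta'}^2\,\delta'^2}{(\delta-\delta')^2}\Bigr)^{-1/2}<\infty.
\end{equation}
If the Dirichlet eigenvalues adjacent to $\delta$ are visible, then $\mathcal R_\delta(\alpha)=(\rho_\delta+o(1))\,|\Omega|\,q(\alpha)$ as $\alpha\to0$.
\end{theorem}

Since $\delta_1$ is visible, there is no geometry and no finite contrast for which the Taylor series of the lowest group converges for all $\alpha$. Thus the dependence of the coefficients in \eqref{mainseries} on $kq(\alpha)$ cannot be dropped.

\begin{theorem}[Band edges]\label{edges}
For every $j$ there are an integer $p\geq1$ and real coefficients $c_n^\pm$ such that, for all sufficiently large $k$,
\[
\min_\alpha\lambda_j(k,\alpha)=\nu_j+\sum_{n\geq p}c_n^-k^{-n/p},\qquad\max_\alpha\lambda_j(k,\alpha)=\delta_j+\sum_{n\geq p}c_n^+k^{-n/p},
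\]
and both series converge. In particular the gap between bands $j$ and $j+1$ is either open for all large $k$ or closed for all large $k$, even when $\delta_j=\nu_{j+1}$.
\end{theorem}

\begin{remark}
The first entry in \eqref{k0} and the constant $K$ are explicit. We do not evaluate $C_D$ and $c_D$, so for a fixed low eigenvalue the number \eqref{old} may exceed the radius in Theorem \ref{taylor}. No upper bound on $\mathcal R_\delta(\alpha)$ is claimed when $\delta$ is not visible.
\end{remark}

Theorems \ref{uniform}--\ref{taylor} are proved in section \ref{lower}, Theorem \ref{exact} in section \ref{exactproof}, and Theorem \ref{edges} in section \ref{edgeproof}.

\section{Radius of Convergence for Disks and Cubes}\label{examples}

Let $d=2$ and let $D$ consist of $n_0$ disks of radius $\ell$. Suppose that the concentric disks of radius $\ell_1>\ell$ are disjoint and lie in $Y$. Then \eqref{theta} holds with $\theta=(\ell_1^2-\ell^2)/(\ell_1^2+\ell^2)$; see \cite{Br} and \cite[section 9]{LV}. The series \eqref{mainseries} therefore converges on the entire Brillouin zone as soon as
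\[
k>\frac1{\ell_1^2-\ell^2}\left[\ell_1^2+\ell^2+\frac{2\ell_1^2s}{\pi^2}\Bigl(1+\frac4{1-n_0\pi\ell^2}\Bigr)\right]\Bigl(1+\frac{12s}\gamma\Bigr).
\]

For a cube the bounds of Theorems \ref{taylor} and \ref{exact} match in both quasi-momentum and frequency.

\begin{corollary}\label{cube}
Let $D$ be a cube of side $\ell<1$, and let $\delta=\pi^2(l^2+d-1)/\ell^2$ with $l$ odd. There is $\alpha_l>0$ such that
\[
c\,|\alpha|^2/\delta\leq\mathcal R_\delta(\alpha)\leq C\,|\alpha|^2/\delta\qquad\text{for }0<|\alpha|<\alpha_l,
\]
with $c$ and $C$ independent of $l$.
\end{corollary}

\begin{proof}
Distinct Dirichlet eigenvalues differ by at least $\pi^2/\ell^2>1$, so Theorem \ref{taylor} gives the lower bound. The normalized product of sines with odd indices $n_1,\dots,n_d$ has squared integral $(8\ell/\pi^2)^d\prod n_i^{-2}$. Use the indices $(l,1,\dots,1)$ for $\delta$, and $(l,3,1,\dots,1)$ for $\delta'=\delta+8\pi^2/\ell^2$. This gives $a_\delta a_{\delta'}\geq c/\delta$. By \eqref{rhobound},
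\[
\rho_\delta\leq\frac{\delta'-\delta}{a_\delta a_{\delta'}\delta\delta'}\leq\frac C\delta.
\]
Now apply \eqref{twosided} and $q(\alpha)\leq|\alpha|^2$.
\end{proof}

\section{Derivation of the Lower Bounds and of the Separation of Spectra}\label{lower}

Since $D$ is Lipschitz, a partition of unity provides a smooth real vector field $F$ with $F\cdot\mathbf n\geq1$ almost everywhere on $\partial D$, where $\mathbf n$ is the outward normal. We use the Rellich identity for Lipschitz domains \cite[Chapter 5]{Ne}, \cite{Sp}: if $v\in H^1_0(D)$ and $\Delta v\in L^2(D)$, then $\partial_{\mathbf n}v\in L^2(\partial D)$ and
\begin{equation}\label{rellich}
\int_{\partial D}(F\cdot\mathbf n)|\partial_{\mathbf n}v|^2=2\re\int_D\Bigl(\Delta v\,F\cdot\nabla\bar v+\sum_{i,j}\partial_iF_j\,\partial_iv\,\partial_j\bar v\Bigr)-\int_D(\dv F)|\nabla v|^2.
\end{equation}

For $w\in X_1$ and $p$ in the domain of $L_0$, put
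\[
t(w,p)=h(w,p)-(w,L_0p).
\]

\begin{lemma}\label{window}
For either splitting, all $\alpha$ and $\kappa$, and every integer $n\geq1$,
\[
\sum_{n-1\leq\sqrt{\Lambda_l}<n}|t(w,\phi_l)|^2\leq Cn^2\|w\|_{H^1(D)}^2,\qquad w\in X_1.
\]
\end{lemma}

\begin{proof}
Let $p$ be a combination of these $\phi_l$ with $\|p\|=1$. By duality it suffices to prove $|t(w,p)|\leq Cn\|w\|_{H^1(D)}$.

Write $p=v+\zeta g$ with $v\in V$, where $\zeta=0$ in case (T). Then $|\zeta|=\|p\|_\Omega\leq1$. By Lemma \ref{poincare}, $\|v\|\leq C$. Also $\|\nabla v\|^2\leq b(p)\leq h(p)\leq n^2$. Put $f=(L_0-n^2)p$, so that $\|f\|\leq2n$. Testing with $V$ gives
\[
-\Delta v=L_0p=n^2v+n^2\zeta g+f\quad\text{in }D.
\]
Insert this in \eqref{rellich}. The three resulting terms are controlled by
\begin{gather*}
2\re\int_Dv\,F\cdot\nabla\bar v=-\int_D(\dv F)|v|^2,\qquad\int_Dg\,F\cdot\nabla\bar v=-\int_D\dv(gF)\,\bar v,\\
\Bigl|\int_Df\,F\cdot\nabla\bar v\Bigr|\leq Cn^2.
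\end{gather*}
The first two integrals are bounded by $C$, and the remaining terms of \eqref{rellich} by $C\|\nabla v\|^2$. Hence $\|\partial_{\mathbf n}v\|_{L^2(\partial D)}\leq Cn$.

In case (U) the restriction of $L_0p$ to $\Omega$ is a multiple of $g$, and $(w,g)_\Omega=0$. In case (T) this restriction is zero. In both cases $(w,L_0p)_\Omega=0$ and $h(w,p)=b(w,p)$. Green's formula now gives
\[
t(w,p)=\bar\zeta\,b(w,g)+\int_{\partial D}w\,\overline{\partial_{\mathbf n}v}.
\]
The trace inequality finishes the proof.
\end{proof}

\begin{lemma}\label{Mbound}
Let $s\geq\max(1,|\lambda|)$ and $\dist(\lambda,\spec L_0)\geq\eta>0$. Then for either splitting
\begin{align}
\|M(\lambda)\|&\leq(\theta^{-1}+C_Ps)(1+4s/\eta),\label{M1}\\
\|M(\lambda)\|&\leq C(1+C_P)\,s\,(1+1/\eta).\label{M2}
\end{align}
\end{lemma}

\begin{proof}
Let $u=\Phi(-s)w$ and $u'=\Phi(-s)w'$. In the definition of $M(\lambda)$ we may replace $w'$ by $u'$. For $p\in X_0$ we have $a_\lambda(p,u')=-(\lambda+s)(p,u')$. So \eqref{Phi} gives
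\begin{equation}\label{Mformula}
e(M(\lambda)w,w')=a_\lambda(u,u')-(\lambda+s)^2(R_0(\lambda)u,u').
\end{equation}
The function $u$ minimizes $a_{-s}$ on $w+X_0$, and $h(w)=b(w)$. Therefore
\begin{equation}\label{minimal}
s\|u\|^2\leq a_{-s}(u)\leq a_{-s}(w)\leq(\theta^{-1}+C_Ps)\,e(w).
\end{equation}
Moreover $|a_\lambda(u,u')|^2\leq a_{-s}(u)a_{-s}(u')$, $|\lambda+s|\leq2s$ and $\|R_0(\lambda)\|\leq1/\eta$. This proves \eqref{M1}, and it bounds the first term of \eqref{Mformula} as required for \eqref{M2}.

For the second term, note that $u-w\in X_0$. Hence
\[
t(w,\phi_l)=h(u,\phi_l)-\Lambda_l(u,\phi_l)=-(\Lambda_l+s)(u,\phi_l).
\]
Expand $R_0(\lambda)$ in eigenfunctions and apply the Cauchy--Schwarz inequality. In view of \eqref{H1}, it remains to show that
\begin{equation}\label{sum}
\sum_l\frac{s^2\,|t(w,\phi_l)|^2}{(\Lambda_l+s)^2\,|\Lambda_l-\lambda|}\leq Cs(1+1/\eta)\|w\|_{H^1(D)}^2.
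\end{equation}
Group the terms into the windows of Lemma \ref{window}, and put $\omega=|\lambda|^{1/2}$. At most five windows have $|n-\omega|\leq2$. For these $n^2\leq9s$, so they contribute at most $Cs\eta^{-1}\|w\|_{H^1(D)}^2$. In every other window $|\sqrt{\Lambda_l}-\omega|\geq1$, and so
\[
|\Lambda_l-\lambda|\geq|\Lambda_l-\omega^2|\geq\sqrt{\Lambda_l}+\omega\geq n/2.
\]
These windows contribute at most
\[
C\|w\|_{H^1(D)}^2\sum_{n\geq1}\frac{s^2n}{((n-1)^2+s)^2}\leq Cs\|w\|_{H^1(D)}^2.
\]
This proves \eqref{sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
By Lemma \ref{Mbound} we can fix $C_D$ in \eqref{k0} so that in case (U), for all $\kappa\geq0$ and $\alpha\in Y^\star\cup\{\Neu\}$,
\begin{equation}\label{Mk0}
\|M(\lambda)\|\leq k_0\qquad\text{whenever }|\lambda|\leq s\text{ and }\dist(\lambda,\spec L_0)\geq\gamma/3.
\end{equation}

First take $\alpha=\Neu$ and $\kappa=0$, so that $\spec L_0=\{\nu_l\}$. The circle $|\lambda|=\delta_j+2\gamma/3$ encloses $\nu_1,\dots,\nu_j$ and is at distance at least $\gamma/3$ from every $\nu_l$. By \eqref{Mk0} and Lemma \ref{contour}, it encloses exactly $j$ eigenvalues of $L(k,\Neu)$. Thus $\lambda_{j+1}(k,\Neu)>\delta_j+2\gamma/3$. If $i>1$, the same argument with the circle $|\lambda|=\nu_i-\gamma/3$ gives $\lambda_i(k,\Neu)>\nu_i-\gamma/3$. For $i=1$ this inequality is trivial.

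Now take $\alpha\in Y^\star$ and $\kappa=kq(\alpha)$. By \eqref{bracket}, both $\lambda_l(k,\alpha)$ and $\Lambda_l$ are
\begin{itemize}
\item at most $\nu_i-\gamma$ for $l<i$,
\item in $[\nu_i-\gamma/3,\delta_j]$ for $i\leq l\leq j$,
\item at least $\delta_j+2\gamma/3$ for $l>j$.
\end{itemize}
This is part 1. It shows that \eqref{Mk0} applies on $\Gamma$. Parts 2 and 3 follow from Lemma \ref{contour} and \eqref{physical}. Part 4 follows by summing a geometric series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{individual}]
Take $s=1$ and $\lambda=-1$ in \eqref{Mformula} and \eqref{minimal}. This gives $0\leq M(-1)\leq K$ and $\|\Phi(-1)\|^2\leq K$. By \eqref{res} with $z=1/k$,
\[
(L(k,\alpha)+1)^{-1}-S_N=z\,\Phi(-1)\bigl(-zM(-1)\bigr)^N\bigl(I+zM(-1)\bigr)^{-1}\Phi(-1)^*.
\]
The inverse on the right has norm at most one, and the estimate follows. The statement on eigenvalues follows from the max--min principle.
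\end{proof}

\begin{proof}[Proof of Theorem \ref{taylor}]
Use (T), for which $1+C_P\leq C|\alpha|^{-2}$. On the stated circle, \eqref{M2} applies with $s=2\delta$ and $\eta=\frac12\min(1,\gamma_\delta)$. Lemma \ref{contour} gives the result. For $\alpha=0$ use (U) with $\kappa=0$ in the same way.
\end{proof}

\section{Derivation of the Taylor Radius near the Center of the Zone}\label{exactproof}

We need the classical coefficient bounds for typically real functions, which go back to Rogosinski \cite{Ro}.

\begin{lemma}\label{real}
Let $f(\tau)=\sum c_n\tau^n$ be holomorphic for $|\tau|<r$, with real coefficients and $c_1>0$. Suppose $\im f\geq0$ in the upper half disk. Then
\[
|c_n|\leq nc_1r^{1-n}\quad(n\geq1),\qquad(c_2/c_1)^2-c_3/c_1\leq r^{-2}.
\]
\end{lemma}

\begin{proof}
For $r'<r$, put $d\mu=2(\pi c_1r')^{-1}\im f(r'e^{i\varphi})\sin\varphi\,d\varphi$. This is a probability measure on $(0,\pi)$, and
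\[
(r')^{n-1}\frac{c_n}{c_1}=\int\frac{\sin n\varphi}{\sin\varphi}\,d\mu.
\]
The integrand has modulus at most $n$. For $n=2$ and $n=3$ it equals $2\cos\varphi$ and $4\cos^2\varphi-1$, so the second bound follows from the Cauchy--Schwarz inequality. Let $r'\to r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $m$ be the multiplicity of $\delta$, and put $\beta_0=1/\delta$ and $\varepsilon=|\Omega|q(\alpha)$.

\emph{Step 1: a rank one limit.} Use (T) at $\lambda=0$. Then $\Phi(0)$ is the inclusion $J:W\to L^2(Y)$, and $0\leq M(0)\leq\theta^{-1}$. The inverse Bloch operator is
\[
A^\alpha(z)=A_0+zJ(I+zM(0))^{-1}J^*,\qquad A_0=(-\Delta_D)^{-1}\oplus0,\qquad|z|<\theta.
\]
For real $x$ we have $\im\frac z{1+zx}=\frac{\im z}{|1+zx|^2}$. Hence
\begin{equation}\label{herglotz}
\text{every eigenvalue of $A^\alpha(z)$ has nonnegative imaginary part when $\im z>0$.}
\end{equation}
The decomposition of $W$ into $\mathbb Cg$ and $\{w:(w,g)_\Omega=0\}$ is orthogonal for $e$. So Lemma \ref{poincare} gives $\|JJ^*-q^{-1}(\cdot,g)g\|\leq C_0$. By part 2 of that lemma and $\|g\|_\Omega=1$, we also have $|\Omega|(\cdot,g)g\to(\cdot,1)1$ as $\alpha\to0$. Therefore
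\begin{equation}\label{limit}
A^\alpha(\varepsilon\tau)\longrightarrow T(\tau):=A_0+\tau(\cdot,1)1\qquad(\alpha\to0)
\end{equation}
in operator norm, uniformly for bounded $\tau\in\mathbb C$.

\emph{Step 2: the spectrum of the limit.} Put
\[
G(\beta)=\bigl((\beta-A_0)^{-1}1,1\bigr)=\frac{|\Omega|}\beta+\sum_{\delta'}\frac{a_{\delta'}^2}{\beta-1/\delta'}=\mathcal B(1/\beta).
\]
We use the Weinstein--Aronszajn formula \cite[Chapter IV, \S6]{Kato}. It says that the algebraic multiplicity of $\beta\neq0$ for $T(\tau)$ is its multiplicity for $A_0$ plus the order of $1-\tau G$ at $\beta$, with poles counted negatively. In particular $\beta_0$ has multiplicity $m-1$ for all $\tau\neq0$.

The identity $1/G(\beta_*(\tau))=\tau$ continues analytically to all $|\tau|<\rho_\delta$ with $\beta_*(\tau)\neq0$. The function $1/G$ preserves each open half plane and is real or infinite on $\mathbb R\setminus\{0\}$. So $\im\beta_*\geq0$ in the upper half disk, and the inequality is strict by the open mapping theorem.

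Expand $G(\beta_0+x)=a_\delta^2/x+G_0-G_1x+\cdots$, where
\[
G_1=\delta^2\Bigl(|\Omega|+\sum_{\delta'\neq\delta}\frac{a_{\delta'}^2\,\delta'^2}{(\delta-\delta')^2}\Bigr).
\]
The first coefficients of $\beta_*$ are $c_1=a_\delta^2$, $c_2=a_\delta^2G_0$ and $c_3=a_\delta^2G_0^2-a_\delta^4G_1$. Lemma \ref{real} gives $a_\delta^2G_1\leq r^{-2}$ for every $r<\rho_\delta$. This is \eqref{rhobound}.

\emph{Step 3: the upper bound.} Suppose $\mathcal R_\delta(\alpha)>r\varepsilon$ along a sequence $\alpha\to0$. Then $f_\alpha(\tau)=m\hat\beta^\alpha(\varepsilon\tau)$ is holomorphic for $|\tau|<r$ and has real Taylor coefficients. We must show that $r\leq\rho_\delta$.

Take a circle $\Gamma_0$ about $\beta_0$ that separates it from the rest of $\spec A_0$, and fix a sufficiently small $\tau_0\in(0,r)$. By \eqref{limit}, for small $\alpha$ and $|\tau|\leq\tau_0$, the number $f_\alpha(\tau)$ is the sum of the $m$ eigenvalues of $A^\alpha(\varepsilon\tau)$ inside $\Gamma_0$. Moreover
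\begin{equation}\label{germ}
f_\alpha\longrightarrow\beta_*+(m-1)\beta_0\qquad\text{uniformly on }|\tau|\leq\tau_0.
\end{equation}

Take a smaller circle $\Gamma_1$ about $\beta_0$, on and inside which $|G|>2/\tau_0$. For $\tau_0/2\leq|\tau|\leq r$, Step 2 shows that $\Gamma_1$ avoids $\spec T(\tau)$ and encloses total multiplicity $m-1$. For small $\alpha$ the same is true of $A^\alpha(\varepsilon\tau)$. The sum $f_\alpha^1$ of these $m-1$ eigenvalues is thus holomorphic in the annulus $\tau_0/2<|\tau|<r$.

The difference $f_\alpha^2=f_\alpha-f_\alpha^1$ is holomorphic in this annulus. It is a nonzero eigenvalue of $A^\alpha(\varepsilon\tau)$ when $\tau_0/2<|\tau|<\tau_0$. The annulus with the zeros of $f_\alpha^2$ removed is connected. By the analytic Fredholm theorem, $I-A^\alpha(\varepsilon\tau)/f_\alpha^2(\tau)$ is nowhere invertible on that set. So $f_\alpha^2(\tau)$ is zero or an eigenvalue throughout the annulus.

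It follows from \eqref{herglotz} that $\im f_\alpha\geq0$ in the whole upper half of the disk $|\tau|<r$. By \eqref{germ}, $f_\alpha'(0)\to a_\delta^2>0$. Apply Lemma \ref{real} to $f_\alpha$ and pass to the limit in each coefficient. The coefficients of $\beta_*$ then satisfy $|c_n|\leq na_\delta^2r^{1-n}$. Hence $\rho_\delta\geq r$.

\emph{Step 4: the lower bound.} Fix $r<\min(\rho_\delta,\rho_\delta')$. We claim that $\beta_*(\tau)\notin\spec A_0$ for $0<|\tau|\leq r$. For nonreal $\tau$ this follows from Step 2. For real $\tau\neq0$, the identity $G(\beta_*)=1/\tau$ prevents $\beta_*$ from reaching a nonzero pole of $G$. By continuity $\beta_*$ stays in $(1/\delta_+,1/\delta_-)\setminus\{\beta_0\}$. It avoids the other points of $\spec A_0$ in this interval because $|\tau|<\rho_\delta'$. This proves the claim.

Differentiating the same identity gives $G'(\beta_*)\neq0$. By Step 2, the set $\Sigma(\tau)=\{\beta_0,\beta_*(\tau)\}$ therefore carries total multiplicity exactly $m$ for $T(\tau)$, for every $|\tau|\leq r$. A small contour around $\Sigma(\tau_1)$ still encloses multiplicity $m$ for $\tau$ near $\tau_1$. It also encloses $\Sigma(\tau)$, so it encloses no other spectrum. By compactness there is $\eta>0$ such that
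\[
\dist\bigl(\Sigma(\tau),\ \spec T(\tau)\setminus\Sigma(\tau)\bigr)\geq3\eta\qquad(|\tau|\leq r).
\]
By \eqref{limit}, for small $\alpha$ the spectrum of $A^\alpha(\varepsilon\tau)$ lies within $\eta$ of $\spec T(\tau)$ for all $|\tau|\leq r$. The sum of its eigenvalues within $\eta$ of $\Sigma(\tau)$ is then locally the trace of an integral over a fixed contour. This sum is holomorphic for $|\tau|<r$ and equals $m\hat\beta^\alpha(\varepsilon\tau)$ near $0$. Thus $\mathcal R_\delta(\alpha)\geq r\varepsilon$.

This proves \eqref{twosided}. If the adjacent eigenvalues are visible, then $\rho_\delta'=\infty$, and the last assertion follows.
\end{proof}

\section{Derivation of the Series for the Band Edges}\label{edgeproof}

We use the following facts about globally subanalytic sets and functions \cite{vdD,BM}. The class contains the semialgebraic sets and the graphs of real analytic functions restricted to compact boxes. It is closed under finite unions, complements, products and projections. Hence it is closed under composition of functions, and under infima and suprema over a globally subanalytic parameter set. A bounded globally subanalytic function of $z\in(0,z_0)$ is, for small $z$, a convergent power series in $z^{1/p}$ for some integer $p\geq1$.

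\begin{proof}[Proof of Theorem \ref{edges}]
We show that $(z,\alpha)\mapsto\lambda_j(1/z,\alpha)$ is globally subanalytic on $(0,z_0)\times[-\pi,\pi]^d$ for some $z_0>0$.

\emph{Step 1: a fixed space.} Choose a smooth map $\xi:\overline Y\to\mathbb R^d$ with $\xi(x)=x$ near $\partial Y$ and $\xi=0$ near $\overline D$. Multiplication by $e^{i\alpha\cdot\xi}$ is unitary in $L^2(Y)$ and maps the periodic space $H^1_{\rm per}$ onto $X$. Pull all forms back to $H^1_{\rm per}$. Then $V$, $W$ and $b$ are independent of $\alpha$, and $e$ is a polynomial in $\alpha$. The host eigenvalue $q(0)=0$ is simple. So $q$ and $g$ can be chosen real analytic near a ball $|\alpha|\leq\alpha_0$ \cite[Chapter VII, \S4]{Kato}. On this ball we use (U), at first with $\kappa=0$. On the part of $[-\pi,\pi]^d$ where $|\alpha|\geq\alpha_0$ we use (T).

\emph{Step 2: joint analyticity.} Let $\mathsf H$ and $\mathsf E$ be the bounded operators on $H^1_{\rm per}$ that represent $h(u)+\|u\|^2$ and $e(w)$, where $u=p+w$. Let $\Pi$ be the $H^1$-orthogonal projection onto $X_0$, and put $\Pi^\perp=I-\Pi$. All these operators are real analytic in $\alpha$. The operator $\mathsf H$ is coercive on $X_0$. The operator $\mathsf E$ vanishes on $X_0$. It is coercive on $X_0^\perp$ by \eqref{H1}, because $\|u\|_{H^1}\leq\|w\|_{H^1}$ there. Thus $\Pi\mathsf H+\mathsf E$ is block triangular and invertible. Rescaling one row, as in \cite{GKV}, gives
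\[
(\mathsf H+z^{-1}\mathsf E)^{-1}=(\Pi\mathsf H+\mathsf E+z\Pi^\perp\mathsf H)^{-1}(\Pi+z\Pi^\perp).
\]
So $Q(z,\alpha)=R(-1,z)$ is jointly real analytic for $z$ near $0$ and $\alpha$ near either of the two compact sets.

\emph{Step 3: all values of $\kappa$.} On the ball, restoring $\kappa$ adds the rank one form $\kappa|(u,\psi)|^2$, where $\psi=g\chi_\Omega$. Put $y=\kappa/(1+\kappa)$. For real $z$ the resolvent at $-1$ becomes
\[
Q-\frac{y}{1-y+y(Q\psi,\psi)}\,(\cdot,Q\psi)\,Q\psi.
\]
At $z=0$ we have $(Q\psi,\psi)>0$, because $0\neq\psi\in\mathcal H_0$. This family is therefore real analytic in $(z,y,\alpha)$ near the compact set $\{0\}\times[0,1]\times\{|\alpha|\leq\alpha_0\}$, including the endpoint $y=1$.

\emph{Step 4: eigenvalues.} In each region we now have a real analytic family of compact self-adjoint operators. Its $j$th largest eigenvalue at $z=0$ is at least $(1+\delta_j)^{-1}$, by min--max on $V$ and continuity. At a parameter point with $z=0$, choose $\mu\in(0,(1+\delta_j)^{-1})$ outside the spectrum. On a small box about this point, the eigenvalues above $\mu$ are the roots of a monic polynomial. Its coefficients are real analytic, since the power sums of the roots are traces of contour integrals. The $j$th largest root is a semialgebraic function of the coefficients.

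Finitely many boxes cover the parameter points with $z=0$. So the $j$th eigenvalue is globally subanalytic for $0\leq z<z_0$, for some $z_0>0$. On the ball, substitute $y=q(\alpha)/(z+q(\alpha))$ for $z>0$. By \eqref{physical}, $\lambda_j(1/z,\alpha)$ is globally subanalytic.

Its minimum and maximum over $\alpha$ are globally subanalytic functions of $z$ with values in $[0,\delta_j]$. They are therefore convergent Puiseux series, and we may take a common $p$. To identify the leading terms, fix $\alpha_1\in Y^\star\setminus\{0\}$. By \eqref{bracket},
\[
\lambda_j(k,\Neu)\leq\min_\alpha\lambda_j\leq\lambda_j(k,0)\leq\nu_j,\qquad\lambda_j(k,\alpha_1)\leq\max_\alpha\lambda_j\leq\delta_j.
\]
Formula \eqref{res} at $\lambda=-1$ gives $\lambda_j(k,\Neu)=\nu_j+O(1/k)$ and $\lambda_j(k,\alpha_1)=\delta_j+O(1/k)$. This yields the stated form of the series. Finally, a convergent Puiseux series either vanishes identically or has constant sign near $0$. Applied to $\min_\alpha\lambda_{j+1}-\max_\alpha\lambda_j$, this proves the assertion on gaps.
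\end{proof}

\end{document}
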